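\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\mbbP}{\mathbb{P}}
\newcommand{\mbbQ}{\mathbb{Q}}
\newcommand{\mbbR}{\mathbb{R}}
\newcommand{\mbbS}{\mathbb{S}}
\newcommand{\mbbT}{\mathbb{T}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\coll}{\operatorname{Coll}}
\newcommand{\restrict}{{\upharpoonright}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\VmuVG}{V((\mu^\mu)^{V[G]})}

\begin{document}

\title{A short proof of the perfect set dichotomy theorem\\
in generalized Solovay model}
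\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Sakai and Tanno that, in the generalized
Solovay model $\VmuVG$, every equivalence relation on $\mu^\mu$ has a
well-orderable quotient or a perfect set of pairwise inequivalent elements.
The proof covers all regular cardinals $\mu$, including $\omega$, and assumes only
standard facts about forcing and the L\'evy collapse.
The well-ordering is defined by forcing over $V[G]$ itself, and the perfect set
comes from one explicit projection.
\end{abstract}

\section{Introduction}

By collapsing an inaccessible cardinal to $\omega_1$, Solovay \cite{solovay}
obtained a model of $\ZF+\DC$ where the classical regularity properties extend from
simply definable sets of reals to arbitrary ones.
One such property is the \textit{perfect set dichotomy}: an equivalence relation
has a well-orderable quotient, or it admits a perfect set of pairwise inequivalent
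points.
It is due to Silver \cite{silver} for $\mathbf{\Pi}^1_1$ relations, to Burgess
\cite{burgess} for $\mathbf{\Sigma}^1_1$ relations, and to Woodin for all relations
on the reals under $\ZF+\AD+V=L(\mbbR)$ (see \cite{chanjackson}).
In the Solovay model it goes back to Stern \cite{stern}, and Zapletal
\cite{zapletal} has derived it from an axiomatization of that model.

The construction of the model also makes sense for an uncountable regular cardinal
$\mu$ in place of $\omega$.
Schlicht \cite{schlicht} established the perfect set property for $\mu^\mu$ in this
setting, and Sakai and Tanno \cite[Theorems 3.1 and 4.11]{ST} proved the perfect set
dichotomy for every regular $\mu$.
For $\mu>\omega$ the obstacle is that the generic extension $V[G]$ need not be a
L\'evy collapse extension of a given small intermediate model.
Sakai and Tanno therefore single out the ``nice'' intermediate models and prove a
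factorization theorem for them, using two games for strategic closure and a theorem
of Eskew.
They then find a generic filter which is nice over two such models at once, extend
Schlicht's analysis of quotient forcings, and finally apply his perfect set theorem.

In this paper we prove their theorem (Theorem \ref{thm:main}) without quoting any of
these results. The proof has two steps.
\begin{enumerate}
\item We label the class of $a\in\mu^\mu$ by a condition $q$ and a name $\dot{x}$ from
$V$ such that $q$ forces, \emph{over $V[G]$}, that $\dot{x}$ is equivalent to $a$.
A label determines its class and is defined without reference to intermediate
models. This is what makes the theory of nice models unnecessary.
\item If some class has no label, we add a generic tree of conditions. The quotient
forcing over a pair of its branches is closed under unions, as one sees directly from
the projection (Proposition \ref{prop:tree}).
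\end{enumerate}

Both steps build on earlier ideas.
The labels are a form of the pinned names and virtual classes of
\cite{kanovei,LZ}, and evaluating one name by two mutually generic filters is the
usual method for such dichotomies, used also in \cite{ST}.
Adding a tree whose branches have closed quotients is Schlicht's idea
\cite{schlicht}, and our poset is modelled on the version of Schlicht and Szir\'aki
\cite{SS}. Proposition \ref{prop:tree} is a variant of their quotient lemmas.
Our contribution is the use of labels over $V[G]$, together with a short direct proof
of that variant.

We keep the setting of \cite{ST}.
\begin{itemize}
\item[$(\ast)_{\mu,\kappa}$] In $V$, $\mu\geq\omega$ is regular and $\kappa>\mu$ is
inaccessible. The filter $G$ is generic over $V$ for the L\'evy collapse
$\mbbP=\coll(\mu,{<}\kappa)$.
\end{itemize}

\section{Preliminaries}

We fix notation and list the standard facts that we need.
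For $\xi<\kappa$ let $\mbbP_\xi=\coll(\mu,{<}\xi)$, and for a filter
$H\subseteq\mbbP$ let $H_\xi=H\cap\mbbP_\xi$.
Conditions are partial functions of size less than $\mu$, ordered by reverse
inclusion.
A poset is \textit{$\mu$-closed} if its descending sequences of length less than
$\mu$ have lower bounds.
All extensions of $V$ below have the same ${<}\mu$-sequences of ordinals as $V$, and
hence the same $\mbbP$ and $2^{<\mu}$.

\begin{definition}
A \textit{L\'evy extension} of a model $M$ is a $\mbbP$-generic extension of $M$.
A poset is \textit{mild} if it has size less than $\kappa$ and its separative
quotient is $\mu$-closed.
\end{definition}

A descending sequence in the separative quotient is represented by pairwise
compatible conditions.
So a poset of size less than $\kappa$ is mild as soon as every nonempty set of fewer
than $\mu$ pairwise compatible conditions has a lower bound.

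\begin{fact}\label{fact:levy}
Let $M$ be a model of $\ZFC$ in which $\mu$ is regular and $\kappa>\mu$ is
inaccessible, and let $M[H]$ be a L\'evy extension of $M$.
\begin{enumerate}
\item[(1)] A statement with parameters in $M$ holds in $M[H]$ if and only if
$1_\mbbP$ forces it over $M$.
\item[(2)] Every subset of $M$ which has size less than $\kappa$ in $M[H]$ belongs to
$M[H_\xi]$ for some $\xi<\kappa$.
\item[(3)] If $\mbbQ$ is mild in $M$, then $\mbbQ\times\mbbP$ is forcing equivalent
to $\mbbP$ in $M$.
\item[(4)] $M[H]$ is a L\'evy extension of $M[H_\xi]$ for every $\xi<\kappa$.
\end{enumerate}
\end{fact}

Here (1) is weak homogeneity and (2) follows from the $\kappa$-c.c.
Items (3) and (4) are the usual consequences of McAloon's theorem
(see \cite[\S14]{cummings}): if $\lambda=\lambda^{<\mu}>\mu$, then every separative
$\mu$-closed poset of size $\lambda$ which forces $|\lambda|=\mu$ is forcing
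equivalent to $\coll(\mu,\lambda)$.
Indeed, this gives $\mbbQ\times\coll(\mu,\lambda)\sim\coll(\mu,\lambda)$ for
arbitrarily large $\lambda<\kappa$.
So every mild poset is absorbed by $\mbbP$ and by each tail
$\coll(\mu,[\xi,\kappa))$. In particular the tail absorbs $\mbbP_\xi$, and so is
equivalent to $\mbbP$.

An order preserving map $\pi\colon\mbbQ\to\mbbS$ is a \textit{projection} if for all
$r\in\mbbQ$ and $w\leq\pi(r)$ there is $r'\leq r$ with $\pi(r')\leq w$.
For the next fact see \cite[\S5]{cummings} and \cite[Lemma 15.43]{jech}.

\begin{fact}\label{fact:quotient}
Let $J$ be a $\mbbQ$-generic filter over $V$.
\begin{enumerate}
\item[(1)] If $\pi\colon\mbbQ\to\mbbS$ is a projection in $V$, then $\pi[J]$
generates an $\mbbS$-generic filter $h$ over $V$, and $J$ is generic over $V[h]$ for
the suborder $\pi^{-1}[h]$ of $\mbbQ$.
\item[(2)] If $h\in V[J]$ is any generic filter over $V$, then $V[J]$ is a generic
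extension of $V[h]$ by a quotient of the Boolean completion of $\mbbQ$.
\end{enumerate}
\end{fact}

Under $(\ast)_{\mu,\kappa}$, the \textit{generalized Solovay model} $\VmuVG$
consists of the sets which are hereditarily definable in $V[G]$ from parameters in
$V\cup(\mu^\mu)^{V[G]}$.
Each $G_\xi$ is coded by an element of $\mu^\mu$ and a parameter from $V$.
Hence $V[G_\xi]\subseteq\VmuVG$, and the model is unchanged if we take $V[G_\xi]$ as
the ground model.

The spaces $2^\mu$ and $\mu^\mu$ have the basic open sets
$N_t=\{x\mid t\subseteq x\}$, where $t$ has length less than $\mu$.
A tree $T\subseteq\mu^{<\mu}$ is \textit{perfect} if it is nonempty, it is closed
under increasing unions of length less than $\mu$, and each of its nodes has two
incomparable extensions in $T$.
A \textit{perfect set} is the set $[T]$ of branches of length $\mu$ through such a
tree.
The following lemma is known (see \cite[Lemma 2.9]{LMS}), and we include its proof.

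\begin{lemma}\label{lem:perfect}
The range of a continuous injection $f\colon2^\mu\to\mu^\mu$ contains a perfect set.
\end{lemma}

\begin{proof}
For $s\in2^{<\mu}$ choose $u_s\in2^{<\mu}$ and $t_s\in\mu^{<\mu}$, increasing with
$s$, such that $f[N_{u_s}]\subseteq N_{t_s}$ and $t_{s0},t_{s1}$ are incomparable.
To do so, start with empty sequences, take unions at limits, and at successors use
continuity at two distinct points of $N_{u_s}$.
Let $T$ consist of all initial segments of the $t_s$.

Suppose $y$ has limit length at most $\mu$ and its proper initial segments lie in
$T$.
Then $S=\{s\mid t_s\subseteq y\}$ is a chain, closed under initial segments and
under unions of length less than $\mu$.
If $S$ has a largest element $s$, then every proper initial segment of $y$, and hence
$y$ itself, is an initial segment of $t_{s0}$ or $t_{s1}$. So $y\in T$.
Otherwise $S$ has length $\mu$, and
$y=\bigcup_{s\in S}t_s=f(\bigcup_{s\in S}u_s)$.
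Thus $T$ is perfect and $[T]$ is contained in the range of $f$.
\end{proof}

\section{Quotient forcing for a generic tree}

In this section we construct the generic filters which will give the perfect set.
A map $e$ from a subtree of $2^{<\mu}$ to $\mbbP_\xi$ is \textit{monotone} if
$u\subseteq v$ implies $e(u)\subseteq e(v)$.
When $e$ is total and $b\in2^\mu$, let $h_b$ be the filter on $\mbbP_\xi$ generated
by $\{e(b\restrict\alpha)\mid\alpha<\mu\}$.
As $\mu$ is regular, $h_b$ is closed under unions of fewer than $\mu$ members.

\begin{prop}\label{prop:tree}
Assume $(\ast)_{\mu,\kappa}$, and let $\xi<\kappa$ and $q\in\mbbP_\xi$.
In $V[G]$ there is a monotone $e\colon2^{<\mu}\to\mbbP_\xi$ with
$e(\emptyset)\leq q$ such that, for all distinct $b,c\in(2^\mu)^{V[G]}$, the filter
$h_b\times h_c$ is $\mbbP_\xi\times\mbbP_\xi$-generic over $V$ and $V[G]$ is a L\'evy
extension of $V[h_b\times h_c]$.
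\end{prop}

\begin{proof}
In $V$, let $\mbbT$ be the poset of all monotone maps $p$ into
$\{w\in\mbbP_\xi\mid w\leq q\}$ whose domain is a downward closed subset of
$2^{<\mu}$ of size less than $\mu$, ordered by reverse inclusion.
The union of fewer than $\mu$ pairwise compatible conditions is a condition, so
$\mbbT$ is mild.
Any node $u$ can be added to $\dom p$: give all missing initial segments of $u$,
including $u$, the value
$q\cup\bigcup\{p(u')\mid u'\in\dom p,\ u'\subseteq u\}$.
So we may identify a $\mbbT$-generic filter with a total monotone map.

By Fact \ref{fact:levy} (3), write $V[G]=V[e][H]$, where $e\times H$ is
$\mbbT\times\mbbP$-generic over $V$.
Fix distinct $b,c\in2^\mu$ in $V[G]$, and take $\eta<\kappa$ with
$b,c\in V[e][H_\eta]$. Put
\[
\mbbQ=\mbbT\times\mbbP_\eta,\qquad J=e\times H_\eta,\qquad h=h_b\times h_c .
\]
It suffices to show that $h$ is generic over $V$ and that $V[J]$ is an extension of
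$V[h]$ by a mild poset.
For $V[G]$ is a L\'evy extension of $V[J]$ by Fact \ref{fact:levy} (4), and then also
of $V[h]$ by Fact \ref{fact:levy} (3).

\medskip
\noindent\underline{(Case I)} $\mu=\omega$.
\medskip

Let $A\in V$ be dense open in $\mbbP_\xi\times\mbbP_\xi$, and take $m$ with
$b\restrict m\neq c\restrict m$.
Every condition in $\mbbT$ extends to some $p$ with domain $2^{\leq n}$, $n\geq m$,
such that $(p(u),p(v))\in A$ for all distinct $u,v\in2^n$: add a new top level and
strengthen its values for one pair at a time.
Hence $h$ meets $A$, so $h$ is generic.
Every poset is $\omega$-closed, so the quotient in Fact \ref{fact:quotient} (2) is
mild.

\medskip
\noindent\underline{(Case II)} $\mu>\omega$.
\medskip

Take $\mbbQ$-names $\dot{b},\dot{c}$ for $b,c$ which $1_\mbbQ$ forces to be distinct
elements of $2^\mu$.
In $V$, let $D$ be the set of all $r=(p,s)\in\mbbQ$ for which there are $\alpha<\mu$
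and distinct $u,v\in2^\alpha$ such that
\begin{itemize}
\item $r$ forces $\dot{b}\restrict\alpha=u$ and $\dot{c}\restrict\alpha=v$,
\item $\dom p\subseteq2^{<\alpha}$, and $\dom p$ contains all proper initial segments
of $u$ and $v$.
\end{itemize}
Thus $r$ knows the nodes $u,v$ at which the two branches leave $\dom p$, and it has
not yet assigned values to them.
Since $\alpha$ is the set of lengths of the nodes in $\dom p$, the condition $r$
determines $\alpha,u,v$. We denote them by $\alpha_r,u_r,v_r$ and define
\[
\pi(r)=\Bigl(\,\bigcup_{\beta<\alpha_r}p(u_r\restrict\beta),\
\bigcup_{\beta<\alpha_r}p(v_r\restrict\beta)\Bigr)\in\mbbP_\xi\times\mbbP_\xi .
\]
Unions of pairs are taken coordinatewise below.

\begin{claim}\label{claim:D}
The following hold in $V$.
\begin{enumerate}
\item[(i)] $D$ is dense in $\mbbQ$.
\item[(ii)] $\pi\colon D\to\mbbP_\xi\times\mbbP_\xi$ is a projection.
\item[(iii)] If $X\subseteq D$ is a nonempty set of fewer than $\mu$ pairwise
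compatible conditions, then $\bigcup X\in D$ and $\pi(\bigcup X)=\bigcup\pi[X]$.
\end{enumerate}
\end{claim}

\noindent\textit{Proof of Claim}.
(i) Below a given condition, take $r_0=(p_0,s_0)$ and $\alpha_0<\mu$ such that
$r_0$ forces $\dot{b}\restrict\alpha_0\neq\dot{c}\restrict\alpha_0$ and
$\dom p_0\subseteq2^{<\alpha_0}$.
Given $r_n$ and $\alpha_n$, use $\mu$-closure to choose
$r_{n+1}=(p_{n+1},s_{n+1})\leq r_n$ which decides $\dot{b}\restrict\alpha_n$ and
$\dot{c}\restrict\alpha_n$ and has both decided nodes in $\dom p_{n+1}$.
Then choose $\alpha_{n+1}<\mu$ with $\dom p_{n+1}\subseteq2^{<\alpha_{n+1}}$.
As $\mu>\omega$, the union of the $r_n$ is a condition. It lies in $D$, with
$\alpha=\sup_n\alpha_n$.

(ii) If $r'\leq r$ are in $D$, then $\alpha_{r'}\geq\alpha_r$, so
$u_{r'}\supseteq u_r$ and $v_{r'}\supseteq v_r$. Hence $\pi(r')\leq\pi(r)$.
Now let $r=(p,s)\in D$ and $(w_0,w_1)\leq\pi(r)$.
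Since $u_r$ and $v_r$ are distinct and lie outside $\dom p$,
\[
p'=p\cup\{(u_r,w_0),\,(v_r,w_1)\}
\]
is a condition in $\mbbT$.
By (i) take $r'\in D$ below $(p',s)$.
Then $u_{r'}$ and $v_{r'}$ properly extend $u_r$ and $v_r$, so
$\pi(r')\leq(w_0,w_1)$.

(iii) The nodes $u_r$ for $r\in X$ form a chain, because compatible conditions force
them to be initial segments of $\dot{b}$. The same holds for the $v_r$.
So $\sup_{r\in X}\alpha_r$, $\bigcup_{r\in X}u_r$ and $\bigcup_{r\in X}v_r$ witness
$\bigcup X\in D$, and the formula for $\pi$ follows from its definition.
\hfill$\square$(Claim \ref{claim:D})

\medskip

For $r=(p,s)\in J\cap D$ we have $p\subseteq e$, $u_r=b\restrict\alpha_r$ and
$v_r=c\restrict\alpha_r$. By (i), these $\alpha_r$ are unbounded in $\mu$.
So $\pi[J\cap D]$ generates $h$.
By (ii) and Fact \ref{fact:quotient} (1), $h$ is generic over $V$ and $V[J]$ is an
extension of $V[h]$ by $\pi^{-1}[h]$.

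Finally, let $X\in V[h]$ be a nonempty set of fewer than $\mu$ pairwise compatible
conditions in $\pi^{-1}[h]$.
Then $X\in V$, since $\mbbP_\xi\times\mbbP_\xi$ is $\mu$-closed.
By (iii), $\bigcup X\in D$ and $\pi(\bigcup X)=\bigcup\pi[X]\in h$.
So $\bigcup X$ is a lower bound of $X$ in $\pi^{-1}[h]$, and this poset is mild in
$V[h]$.
\end{proof}

\section{Perfect set dichotomy in the generalized Solovay model}

We now prove the dichotomy for all regular $\mu$ at once.

\begin{theorem}[Sakai--Tanno \cite{ST}]\label{thm:main}
Assume $(\ast)_{\mu,\kappa}$.
The following holds in $\VmuVG$ for every equivalence relation $E$ on $\mu^\mu$:
either $\mu^\mu/E$ is well-orderable, or some perfect subset of $\mu^\mu$ consists of
pairwise $E$-inequivalent elements.
\end{theorem}

\begin{proof}
By Fact \ref{fact:levy} (2) and (4), after replacing $V$ by some $V[G_\zeta]$ we may
assume that $E$ is defined in $V[G]$ by a formula $\varphi(x,y)$ with parameters in
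$V$.
Let $\psi(x,y)$ be the formula $1_\mbbP\Vdash\varphi(\check{x},\check{y})$.

\begin{claim}\label{claim:over}
Let $\xi<\kappa$ and let $k$ be $\mbbP_\xi$-generic over $V[G]$.
Then $V[G][k]$ is a L\'evy extension of $V[G_\eta][k]$ for every $\eta<\kappa$.
Moreover, in $V[G][k]$ the formula $\varphi$ defines an equivalence relation on
$\mu^\mu$ whose restriction to $(\mu^\mu)^{V[G]}$ is $E$.
\end{claim}

\noindent\textit{Proof of Claim}.
Write $V[G]=V[G_\eta][H]$ with $H$ generic for $\mbbP$.
Then $k\times H$ is generic over $V[G_\eta]$, which gives the first assertion.
By Fact \ref{fact:levy} (3), $V[G][k]$ is also a L\'evy extension of $V[G_\eta]$.
So $V[G]$ and $V[G][k]$ satisfy the same statements with parameters in $V[G_\eta]$.
Any two elements of $(\mu^\mu)^{V[G]}$ lie in some $V[G_\eta]$, and the second
assertion follows.
\hfill$\square$(Claim \ref{claim:over})

\medskip

In $V$, fix a well-ordering of the set $\Omega$ of triples
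$(\xi,q,\dot{x})\in V_\kappa$, where $q\in\mbbP_\xi$ and $\dot{x}$ is a
$\mbbP_\xi$-name for an element of $\mu^\mu$.
Say that $(\xi,q,\dot{x})$ is a \textit{label} of $a\in(\mu^\mu)^{V[G]}$ if
\[
V[G]\models\ q\Vdash_{\mbbP_\xi}\varphi(\check{a},\dot{x}).
\]
By Claim \ref{claim:over}, equivalent elements have the same labels, and elements
with a common label are equivalent.

\medskip
\noindent\underline{(Case I)} Every $a\in(\mu^\mu)^{V[G]}$ has a label.
\medskip

Sending each class to its least label is an injection from $\mu^\mu/E$ into $\Omega$.
It is definable in $V[G]$ from parameters in $V$, so it belongs to $\VmuVG$.
Hence $\mu^\mu/E$ is well-orderable there.

\medskip
\noindent\underline{(Case II)} Some $a\in(\mu^\mu)^{V[G]}$ has no label.
\medskip

Take $\xi<\kappa$ and a $\mbbP_\xi$-name $\dot{x}\in V_\kappa$ for an element of
$\mu^\mu$ with $a=\dot{x}[G_\xi]$.
Let $\dot{x}_0$ and $\dot{x}_1$ be the $\mbbP_\xi\times\mbbP_\xi$-names for the values
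of $\dot{x}$ under the first and the second generic filter. In $V$, put
\[
B=\{q_0\in\mbbP_\xi\mid (q_0,q_1)\Vdash\psi(\dot{x}_0,\dot{x}_1)
\text{ for some }q_1\in\mbbP_\xi\}.
\]
Suppose $q_0\in B\cap G_\xi$, as witnessed by $q_1$.
Whenever $k\ni q_1$ is generic over $V[G]$, the statement $\psi(a,\dot{x}[k])$ holds
in $V[G_\xi][k]$, so $\varphi(a,\dot{x}[k])$ holds in $V[G][k]$ by Claim
\ref{claim:over}.
Then $(\xi,q_1,\dot{x})$ is a label of $a$, a contradiction.
So $B\cap G_\xi=\emptyset$, and by genericity some $q\in G_\xi$ has no extension in
$B$. This means that, in $V$,
\begin{equation}\label{eq:inequiv}
(q,1)\Vdash_{\mbbP_\xi\times\mbbP_\xi}\lnot\psi(\dot{x}_0,\dot{x}_1).
\end{equation}

Take $e$ as in Proposition \ref{prop:tree} for $\xi$ and $q$. In $V[G]$, define
$f\colon2^\mu\to\mu^\mu$ by $f(b)=\dot{x}[h_b]$.
If $b\neq c$, then $\psi(f(b),f(c))$ fails in $V[h_b\times h_c]$ by
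\eqref{eq:inequiv}.
Since $V[G]$ is a L\'evy extension of that model, Fact \ref{fact:levy} (1) shows that
$f(b)$ and $f(c)$ are $E$-inequivalent.
In particular $f$ is injective.
It is also continuous: for each $b$ and each $\gamma<\mu$, some
$e(b\restrict\alpha)$ decides $\dot{x}\restrict\gamma$, because $h_b$ is generic and
$\mbbP_\xi$ is $\mu$-closed.

By Lemma \ref{lem:perfect}, there is a perfect tree $T\in V[G]$ such that $[T]$ is
contained in the range of $f$.
By Fact \ref{fact:levy} (2), $T$ lies in some $V[G_\eta]$, and hence in $\VmuVG$.
So $[T]$ is the required perfect set.
\end{proof}

For $\mu=\omega$ this also gives the dichotomy for a relation on the real line, as
stated in \cite[Theorem 3.1]{ST}.
Restrict the relation to the irrationals, which are homeomorphic to $\omega^\omega$.
In Case I the rationals add only countably many classes.
In Case II the set $[T]$ is compact, so it is perfect in $\mbbR$.

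The application to linear orders in \cite[\S5]{ST} goes through a dichotomy for
arbitrary sets, which needs the well-orderings above to be uniform in $E$.
Labels provide this uniformity.

\begin{cor}[{\cite[Theorem 5.2]{ST}}]
Assume $(\ast)_{\mu,\kappa}$.
In $\VmuVG$, $\mu^\mu$ injects into every set which is not well-orderable.
\end{cor}

\begin{proof}
Let $X$ be a nonempty set in $\VmuVG$.
By the definition of the model and reflection, it contains a surjection
$F\colon I\times\mu^\mu\to X$ with $I\in V$.
Enlarging the ground model as before, we may assume that $F$ is definable in $V[G]$
from parameters in $V$.
For $i\in I$, let $E_i$ be the relation defined by the formula $F(i,x)=F(i,y)$.
If some $E_i$ falls under Case II, then $2^\mu$, and hence $\mu^\mu$, injects into
$X$.
Otherwise, send $z\in X$ to the least $(i,\tau)\in I\times\Omega$, in a well-ordering
from $V$, such that $\tau$ is a label for $E_i$ of some $a$ with $F(i,a)=z$.
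This injection belongs to $\VmuVG$, so $X$ is well-orderable there.
\end{proof}

\end{document}
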